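# Derived Heegner points and the product of the Tamagawa numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jetchev proved that Kolyvagin's divisibility index $m_\infty$ is at least $\max_q \operatorname{ord}_p c_q$. We prove the conjecturally sharp bound $m_\infty\ge\sum_q\operatorname{ord}_p c_q$ for every odd prime $p$, under a residual irreducibility hypothesis. There is no condition on the rank, on the reduction type at $p$, or on the behaviour of $p$ in the quadratic field. The proof also applies to abelian varieties with real multiplication over totally real fields. We then prove equality, which is the refined Kolyvagin conjecture, in new cases. These include semistable curves at inert ordinary primes, with arbitrary Tamagawa numbers.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve of conductor $N$ and minimal discriminant $\Delta$. Let $\varphi:X_0(N)\to E$ be a modular parametrization with $\varphi(\infty)=0$. Let $K$ be an imaginary quadratic field of discriminant $-D<-4$ in which every prime factor of $N$ splits. Let $p$ be an odd prime such that

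**(H)** $E[p]$ is absolutely irreducible as a $G_{K(\mu_p)}$-module.

This holds if $\bar\rho:G_{\mathbb Q}\to\operatorname{Aut}E[p]$ is surjective, since $\mathrm{SL}_2(\mathbb F_p)$ has no subgroup of index two.

Let $\mathcal N_m$ be the set of squarefree products of inert primes $\ell$ with $\ell+1\equiv a_\ell\equiv0 \pmod{p^m}$. For $n\in\mathcal N_m$, Kolyvagin's derived Heegner point $P_n\in E(K[n])$ gives a class $\kappa_{n,m}\in H^1(K,E[p^m])$. It vanishes exactly when $P_n\in p^mE(K[n])$. The point $P_1=y_K$ is the usual Heegner point. Put
$$m_\infty=\inf\{m-1:\ \kappa_{n,m}\ne0\text{ for some }n\in\mathcal N_m\},\qquad t=\sum_{q\mid N}\operatorname{ord}_p c_q .$$
The *refined Kolyvagin conjecture* says that $m_\infty=t$ if $\bar\rho$ is surjective and $p$ does not divide the Manin constant. It was stated by Jetchev [J] in rank one and by W. Zhang in general; see [CS, Conjecture C].

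### Previous results

* Jetchev [J] proved $m_\infty\ge\max_q\operatorname{ord}_pc_q$ when $p\nmid N$, $\bar\rho$ is surjective and $y_K$ has infinite order.
* W. Zhang [Zh] and Skinner–Zhang [SZ] proved $m_\infty=0$ under hypotheses that force $t=0$.
* Burungale–Castella–Grossi–Skinner [BCGS] proved the conjecture for good ordinary $p\ge5$ split in $K$.
* Castella–Sano [CS] showed that, for good ordinary $p\ge5$ unramified in $K$, it is equivalent to an anticyclotomic main conjecture. Their result for inert $p$ is conditional on that conjecture.
* Sweeting [Sw], Kim [Ki] and Lei–Zhao [LZ] proved $m_\infty<\infty$ in further cases, including non-ordinary ones.
* OpenAI [OA] has announced the full Birch–Swinnerton-Dyer formula for elliptic curves over $\mathbb Q$ of Selmer corank at most one. Combined with Gross–Zagier and [Ko], this gives the conjecture when $y_K$ has infinite order. It does not cover higher rank, and we do not use it.

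### New results

**Theorem A.** *Assume* (H). *Then $m_\infty\ge t$. Equivalently, $P_n\in p^{\min(m,t)}E(K[n])$ for all $m$ and all $n\in\mathcal N_m$.*

This is one of the two inequalities of the conjecture, in any rank. The prime $p$ may be $3$, supersingular, multiplicative or additive, and it may be inert or ramified in $K$. If $p\mid N$, the factor $c_p$ is included.

**Theorem B.** *Let $p\ge5$ and $p\nmid D$. Suppose $\bar\rho$ is surjective and $\varphi$ is optimal. Let $N_1$ be the product of the primes $q\,\|\,N$ with $p\mid\operatorname{ord}_q\Delta$, and put $N_0=N/N_1$. Assume that*

1. *$E$ has good ordinary reduction at $p$, or $p\mid N_1$;*
2. *$N_0$ is squarefree, or at least two primes divide $N_0$ exactly.*

*Then $m_\infty=t$.*

In particular, the conjecture holds for every optimal semistable curve at every good ordinary prime $p\ge5$ with $p\nmid D$ and $\bar\rho$ surjective. To my knowledge, Theorem B is new in higher rank when $p$ is inert and $t>0$, and when $p\mid N_1$.

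Theorem A is a special case of Theorem C in §2, which treats totally real fields and also bounds Tate–Shafarevich groups there. We do not prove $m_\infty\le t$ in general.

### Method

We deform the Heegner classes over $\mathbb Z_p[[X]]$, using characters ramified only at auxiliary primes. A counting argument shows that a dual Selmer module has a square presentation. Its determinant $f$ lies in the *product* of local ideals attached to the bad primes. Kolyvagin's argument shows that $f$ divides the square of a coordinate of a Heegner class. We then set $X=0$.

The use of twists to detect Tamagawa numbers comes from [BCGS]. Tamely ramified characters replace the Iwasawa tower in OpenAI's $p$-converse theorem, as explained in [BT]. There they are trivial at the bad primes; here they must have large order at those primes. The use of identity components comes from [J]. Section 3 adapts arguments of Kolyvagin, McCallum [Mc], Mazur–Rubin [MR] and Howard [Ho]. Section 7 is in the spirit of Greenberg–Vatsal [GV].

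## 2. Heegner systems

Let $F$ be totally real, $K/F$ a totally imaginary quadratic extension, and $\tau\in G_F$ a complex conjugation. Assume $K^\times\cap\hat F^\times\hat{\mathcal O}_K^\times=F^\times$. For $F=\mathbb Q$ this says $D>4$.

For a squarefree product $n$ of primes of $F$ inert in $K$, let $K[n]$ be the class field of $K^\times\hat F^\times(\hat{\mathcal O}_F+n\hat{\mathcal O}_K)^\times$. Class field theory gives the following facts.

* $K[n]/K$ is unramified outside $n$, and $\tau$ acts on its Galois group by inversion.
* $\operatorname{Gal}(K[n]/K[1])=\prod_{\ell\mid n}G_\ell$, where the inertia group $G_\ell=\langle\sigma_\ell\rangle$ has order $\mathbf N\ell+1$.
* Inert primes not dividing $n$ split completely in $K[n]/K$. Primes ramified in $K/F$ have decomposition groups of order at most $2$.

Let $A/F$ be an abelian variety with an action of the ring of integers $\mathcal O_A$ of a totally real field of degree $\dim A$. Fix a prime $\mathfrak p$ of $\mathcal O_A$ above an odd $p$, with completion $O$, uniformizer $\varpi$ and residue field $\mathbb F$. **Groups of points and component groups are always tensored with $O$ over $\mathcal O_A$.**

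The Tate module $T=T_{\mathfrak p}A$ has rank two and determinant $O(1)$. Let $a_\ell$ be the trace of $\mathrm{Fr}_\ell$ on it. We assume (H) for $\bar T=T/\varpi T$, and use three consequences.

* $\bar T$ has no nonzero invariants over any abelian extension of $K$.
* $\bar T$ is absolutely irreducible over $K(\mu_{p^\infty})$, by Clifford theory, since $p$ is odd.
* The image of $G_K$ in $\operatorname{Aut}(T/\varpi^m)$ contains $-1$. Indeed, an absolutely irreducible subgroup of $\mathrm{SL}_2(\mathbb F)$ has even order by Dickson's classification, so it contains $-1$. Now take a high $p$-power of a lift.

Let $\Sigma$ be the set of primes of $K$ above $p$ or above a bad prime of $A$. Let $\Sigma_s\subset\Sigma$ consist of those split over $F$. Let $\mathcal I$ be a set of all but finitely many inert primes of $F$, none lying below $\Sigma$.

A **Heegner system** is a family $y_n\in A(K[n])$, indexed by the squarefree products of primes in $\mathcal I$, such that for $\ell\nmid n$:

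**(E1)** $\operatorname{Tr}_{K[n\ell]/K[n]}y_{n\ell}=a_\ell y_n$.

**(E2)** At every prime above $\ell$, the reduction of $y_{n\ell}$ is $\mathrm{Fr}_\ell$ applied to the reduction of $y_n$.

Heegner points on $X_0(N)$ give such systems [Gr, Prop. 3.7]. CM points on Shimura curves give examples over totally real fields [Ne, §4].

Put $\mathcal L_m=\{\ell\in\mathcal I:\mathbf N\ell+1\equiv a_\ell\equiv0 \bmod\varpi^m\}$. Let $\mathcal N_m$ be the set of squarefree products of these primes, and let $\nu(n)$ be the number of prime factors of $n$. Put $D_\ell=\sum_{i=1}^{\mathbf N\ell}i\sigma_\ell^i$ and $D_n=\prod_{\ell\mid n}D_\ell$. Then $(\sigma_\ell-1)D_\ell=\mathbf N\ell+1-\operatorname{Tr}_{G_\ell}$.

Let $n\in\mathcal N_m$, and let $r$ be $1$ or a prime in $\mathcal I\setminus\mathcal L_1$. Put $P=D_ny_{nr}$. By (E1), for $\sigma\in G_{K[r]}$ we have $(\sigma-1)P=\varpi^mP_\sigma$ for a unique $P_\sigma\in A(K[nr])$. The point $P_\sigma$ is an $O$-linear combination of conjugates of points of the system. The cocycle
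$$\sigma\mapsto(\sigma-1)(P/\varpi^m)-P_\sigma\tag{2.1}$$
represents the unique class $c_n\in H^1(K[r],T/\varpi^m)$ whose restriction to $K[nr]$ is the Kummer class of $P$.

For a finite $O/\varpi^m$-algebra $R$ and a character $\chi:\operatorname{Gal}(K[r]/K)\to R^\times$, put
$$\kappa_n(\chi)=\operatorname{cor}_{K[r]/K}(c_n\otimes1)\in H^1(K,T\otimes R(\chi)).$$
Kolyvagin's class $\kappa_{n,m}$ is the case $r=1$, $R=O/\varpi^m$, $\chi=1$. If $r$ is prime, (E1) gives
$$\kappa_n(1)=a_r\kappa_{n,m}.\tag{2.2}$$

Define $m_\infty$ as in §1. Let $\Phi_q$ be the component group of the Néron model of $A$ at $q$, and let $k_q$ be the residue field. Put
$$t=\sum_{q\text{ split in }K}\operatorname{len}_O\Phi_q(k_q).$$

**Theorem C.** *Under* (H), *every Heegner system satisfies $m_\infty\ge t$. If $y_K=\operatorname{Tr}_{K[1]/K}y_1$ is nonzero and exactly divisible by $\varpi^{m_0}$ in $A(K)$, then*
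$$\operatorname{len}_O\text{Ш}(A/K)[\mathfrak p^\infty]\le2(m_0-t).$$

## 3. Kolyvagin's argument

Let $\ell\in\mathcal L_m$. Then $G_{K_\ell}$ acts trivially on $T/\varpi^m$, and
$$V_\ell:=H^1(K_\ell,T/\varpi^m)=V_\ell^f\oplus V_\ell^{tr}.$$
Here $V^f_\ell$ is the unramified part and $V_\ell^{tr}=\operatorname{Hom}(G_\ell,T/\varpi^m)$ is the transverse part.

The pairing $\langle x,y\rangle=\operatorname{inv}(x\cup\tau y)$ is perfect, symmetric and $\tau$-invariant. Both summands are free of rank two, isotropic and $\tau$-stable, with eigenspaces of rank one. Define an isomorphism $\iota_\ell:V^f_\ell\to V_\ell^{tr}$ by $\iota_\ell(x)(\sigma_\ell)=\mathrm{Fr}_\ell\, x(\mathrm{Fr}_\ell^2)$.

Let $S$ be the ring of integers of a finite extension of $\operatorname{Frac}O$, with uniformizer $\pi$ and residue field $\mathbb F'$. Put $S_k=S/\pi^k$, and suppose $\varpi^mS_k=0$. In this section lengths are over $S$.

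Let $\chi:\operatorname{Gal}(K[r]/K)\to S_k^\times$ be trivial modulo $\pi$. Conjugation by $\tau$ carries the cohomology of $T\otimes S_k(\chi)$ to that of its Cartier dual $T\otimes S_k(\chi^{-1})$. Another lift of $\tau|_K$ changes this map only by a unit.

Call a Selmer structure $\mathcal F$ on $T\otimes S_k(\chi)$ *self-dual* if it is unramified at $\mathcal L_1$ and each $\mathcal F_v$ is the annihilator of $\tau\mathcal F_{\bar v}$. Let $\operatorname{Sel}_n$ be its Selmer group with the transverse condition at the primes dividing $n$.

For $\ell\nmid n$, let $\operatorname{Sel}_n^\ell$ be the same group with no condition at $\ell$. Given a basis $e_1,e_2$ of $V^f_\ell\otimes S_k$, let $e_1^*,e_2^*$ be the dual basis of $V_\ell^{tr}\otimes S_k$. Define
$$\operatorname{Sel}_{\rm mix}=\{y\in\operatorname{Sel}^\ell_n:\operatorname{loc}_\ell y\in S_ke_2+S_ke_1^*\}.$$

**Lemma 3.1.** *Let $\mathcal F$ be self-dual and $n\ell\in\mathcal N_m$. Put $\mathcal A=\operatorname{loc}_\ell\operatorname{Sel}_n^\ell$.*

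*(a) $\mathcal A$ is its own annihilator.*

*(b) If $e_1\in\mathcal A$, then $\mathcal A$ is spanned by $e_1$, $\pi^{k-c}e_2$ and $\pi^ce_2^*$ for some $0\le c\le k$. Moreover $\operatorname{len}\operatorname{Sel}_n-\operatorname{len}\operatorname{Sel}_{n\ell}=2c$.*

*(c) If $x\in\operatorname{Sel}_n$ and the $e_1$-coordinate of $\operatorname{loc}_\ell x$ has valuation $a<k$, then $\operatorname{len}\operatorname{Sel}_{\rm mix}\le\operatorname{len}\operatorname{Sel}_n-k+2a$.*

*Proof.* (a) This is Poitou–Tate duality [MR, Thm. 2.3.4].

(b) By (a), $\mathcal A=S_ke_1\oplus\mathcal B$, where $\mathcal B\subset S_ke_2+S_ke_2^*$ is isotropic of length $k$. Let $c',c\le k$ be the least valuations of the two coordinates on $\mathcal B$. A group is not the union of two proper subgroups, so one element attains both. Its self-pairing vanishes, so $c+c'\ge k$.

Comparing lengths gives $c+c'=k$ and the description of $\mathcal A$. The images of $\operatorname{Sel}_n$ and $\operatorname{Sel}_{n\ell}$ in $\mathcal A$ have lengths $k+c$ and $k-c$, and the kernels agree.

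(c) The kernel of the $e_1$-coordinate on $\operatorname{Sel}_n$ has length at most $\operatorname{len}\operatorname{Sel}_n-(k-a)$. It is also the kernel of the $e_1^*$-coordinate on $\operatorname{Sel}_{\rm mix}$. Pairing with $x$ shows that the latter coordinate is killed by $\pi^a$. ∎

Let $H=H^1(K,\bar T\otimes\mathbb F')=H^+\oplus H^-$ be the decomposition under $\tau$. Call a finite subspace *wide* if it has dimension at least $2$ and lies in neither $H^+$ nor $H^-$.

**Lemma 3.2.** *Let $z,z'\in H$ be nonzero and let $W\subset H$ be wide. There are infinitely many $\ell\in\mathcal L_m$ with $\operatorname{loc}_\ell z\neq0$ and $\operatorname{loc}_\ell z'\ne0$. There are also infinitely many with $\operatorname{loc}_\ell z\ne0$ and $\operatorname{loc}_\ell W=V^f_\ell\otimes\mathbb F'$.*

*Proof.* Put $T'=\bar T\otimes\mathbb F'$ and $L=K(T/\varpi^m)$. Let $H_0$ be a finite $\tau$-stable subspace containing $z,z'$ and $W$. Since $-1\in\operatorname{Gal}(L/K)$, restriction to $G_L$ is injective on $H_0$.

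The evaluations at elements $g\in G_L$ span a $G_K$-submodule of $\operatorname{Hom}(H_0,T')$. By absolute irreducibility it is $U\otimes T'$ for a subspace $U\subset H_0^*$. By injectivity, $U=H_0^*$.

Almost every prime $\ell$ with Frobenius $\tau g$ in the extension of $L$ cut out by $H_0$ belongs to $\mathcal L_m$. For such $\ell$, localization is the map
$$u_g:x\mapsto x((\tau g)^2)=(1+\tau)x^+(g)+(1-\tau)x^-(g).$$
So the $u_g$ form an additive group that spans $\Omega=\operatorname{Hom}(H_0^+,T'^+)\oplus\operatorname{Hom}(H_0^-,T'^-)$ over $\mathbb F'$.

The condition $u(z)\ne0$ follows from the nonvanishing of a nonzero linear form on $\Omega$, and likewise for $z'$. Choose $x\in W$ with $x^+\ne0\ne x^-$, and $w\in W\setminus\mathbb F'x$. Then $x^+\otimes w^-\ne w^+\otimes x^-$, so $\det(u(x),u(w))$ is a nonzero quadratic form on $\Omega$.

A nonzero homogeneous polynomial of degree at most $3\le p$ does not vanish identically on the $\mathbb F_p$-span of a basis. Apply this to the relevant product of two forms, and use Chebotarev's theorem. ∎

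For a self-dual structure on $\bar T\otimes\mathbb F'$, write $\rho(n)=\dim\operatorname{Sel}_n$.

**Lemma 3.3.** *Let $n\in\mathcal N_m$ with $\rho(n)\ge2$, and let $0\neq z\in H$. There is $\ell\in\mathcal L_m$, prime to $n$, with $\operatorname{loc}_\ell z\ne0$ and the following property. If $\operatorname{Sel}_n$ is wide, then $\rho(n\ell)=\rho(n)-2$. Otherwise $\rho(n\ell)=\rho(n)$ and $\operatorname{Sel}_{n\ell}$ is wide.*

Thus at most $\rho(n)$ such steps lead to $\rho\le1$.

*Proof.* In the wide case, use Lemma 3.2 and Lemma 3.1(b), with $k=c=1$.

If $\operatorname{Sel}_n\subset H^\epsilon$, choose $\ell$ so that also $\operatorname{loc}_\ell\operatorname{Sel}_n\neq0$. This image is an $\epsilon$-eigenline $\mathbb F'e_1$. So $c=0$, and $e_2^*$ has eigenvalue $-\epsilon$. The group $\operatorname{Sel}_{n\ell}$ contains a class localizing to $e_2^*$. It also contains the kernel of $\operatorname{loc}_\ell$ on $\operatorname{Sel}_n$, a nonzero subspace of $H^\epsilon$. ∎

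**Lemma 3.4** (cf. [Mc, Prop. 5.2]). *Fix a self-dual structure on $\bar T\otimes\mathbb F'$. Let $z_n\in\operatorname{Sel}_n$, for $n\in\mathcal N_j$, be classes such that $\operatorname{loc}_\ell z_n=0$ if and only if $\operatorname{loc}_\ell z_{n\ell}=0$. If $z_n\ne0$, then for every $m\ge j$ there is $n'\in\mathcal N_m$ with $\nu(n')=\nu(n)$ and $z_{n'}\ne0$.*

*Proof.* Let $\ell\mid n$ and $W=\operatorname{Sel}^\ell_{n/\ell}$. The image of $W$ at $\ell$ is an isotropic plane, whereas the $\tau$-eigenspaces of $V_\ell\otimes\mathbb F'$ are nondegenerate planes. Hence $W$ is wide.

Choose $\ell'\in\mathcal L_m$, prime to $n$, with $\operatorname{loc}_{\ell'}z_n\ne0$ and $\operatorname{loc}_{\ell'}W=V_{\ell'}^f\otimes\mathbb F'$. Then $z_{n\ell'}$ pairs nontrivially at $\ell'$ with some element of $W$. Their local pairings away from $\ell\ell'$ vanish. Global reciprocity gives $\operatorname{loc}_\ell z_{n\ell'}\ne0$, so $z_{n\ell'/\ell}\ne0$. Repeat for each prime factor of $n$. ∎

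Call structures $\mathcal F(S_j)$, for $j\le J$, *coherent* if the following holds at every place and for all $i\le j$. The condition $\mathcal F(S_i)$ is the image of $\mathcal F(S_j)$ under reduction, and it is also the preimage of $\mathcal F(S_j)$ under $\pi^{j-i}:S_i\to S_j$. We then let $\rho(n)$ refer to $\mathcal F(S_1)$.

**Proposition 3.5.** *Let $\varpi^mS_J=0$, and let $\mathcal F(S_j)$, for $j\le J$, be coherent self-dual structures. Let $\kappa_n\in\operatorname{Sel}_n(S_J)$, for $n\in\mathcal N_m$, satisfy*
$$\operatorname{loc}_\ell\kappa_{n\ell}=\iota_\ell(\operatorname{loc}_\ell\kappa_n).\tag{3.1}$$
*Fix $k$, and let $k-d(n)$ be the length of the module generated by the image of $\kappa_n$ in $\operatorname{Sel}_n(S_k)$. Suppose that $n$ satisfies $d(n)<k$ and $J\ge(\rho(n)+1)k$. Then:*

*(a) the image of $\kappa_n$ is $\pi^{d(n)}x_n$ for some $x_n\in\operatorname{Sel}_n(S_k)$;*

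*(b) $\operatorname{len}\operatorname{Sel}_n(S_k)\le k+2d(n)-2d(n')$ for some $n'\in\mathcal N_m$.*

*Proof.* (a) Coherence and $H^0(K,\bar T)=0$ identify $\operatorname{Sel}_n(S_j)$ with $\operatorname{Sel}_n(S_J)[\pi^j]$. Reduction from $S_j$ to $S_k$ becomes multiplication by $\pi^{j-k}$.

Write $\operatorname{Sel}_n(S_J)=\bigoplus_{i=1}^{\rho(n)}S_{a_i}$. For some $j\in\{k,2k,\dots,(\rho(n)+1)k\}$, no $a_i$ lies strictly between $j-k$ and $j$. The image of $\operatorname{Sel}_n(S_j)$ in $\operatorname{Sel}_n(S_k)$ is then free over $S_k$, and it contains the image of $\kappa_n$. This proves (a).

(b) If $\rho(n)=1$, take $n'=n$. Otherwise apply Lemma 3.3 to the reduction $z\ne0$ of $x_n$. Then $e_1=\operatorname{loc}_\ell x_n$ is part of a basis. Let $c$ be as in Lemma 3.1(b).

By (3.1), $\operatorname{loc}_\ell\kappa_{n\ell}$ has valuation $d(n)<k$. Also $\rho(n\ell)\le\rho(n)$, so (a) applies to $n\ell$. Since $\operatorname{loc}_\ell x_{n\ell}\in\pi^cS_ke_2^*$, we get $d(n)\ge d(n\ell)+c$. Therefore
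$$\operatorname{len}\operatorname{Sel}_n(S_k)-2d(n)\le\operatorname{len}\operatorname{Sel}_{n\ell}(S_k)-2d(n\ell).$$
Iterating, we reach $n'$ with $d(n')<k$ and $\rho(n')=1$. There $\operatorname{len}\operatorname{Sel}_{n'}(S_k)=k$. ∎

## 4. The deformation

**Lemma 4.1.** *There are nonzero $b_v\in\mathbb Z_p$, for $v\in\Sigma_s$, with $b_{\bar v}=-b_v$ and the following property. For each $j$, there are infinitely many $r\in\mathcal I$ with $a_r\in O^\times$ that admit a homomorphism $\psi:\operatorname{Gal}(K[r]/K)\to\mathbb Z/p^j$ with $\psi(\mathrm{Fr}_v)=b_v$ for all $v\in\Sigma_s$.*

*Proof.* Let $h$ be the product of the class numbers of $K$ and $F$. For an ideal $\mathfrak a$ of $K$, write $\mathfrak a^h=(\beta)$ and put $\gamma(\mathfrak a)=\beta/\bar\beta$. This is well defined because $\mathcal O_K^\times=\mathcal O_F^\times$.

Put $G=G_{K(\mu_{p^\infty})}$, and let $\delta_v:G\to\mathbb Z_p(1)\cong\mathbb Z_p$ be the Kummer character of $\gamma(v)$. It is nonzero, because $\gamma(v)$ has nonzero valuation at $v$ and $H^1(K(\mu_{p^\infty})/K,\mathbb Z_p(1))$ is finite. Since $\tau$ inverts both $\gamma(v)$ and the roots of unity, $\delta_v((\tau g)^2)=2\delta_v(g)$.

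By Burnside's theorem, the open set of $g\in G$ with $\operatorname{tr}(\tau g\mid\bar T)\ne0$ is nonempty. The kernels of the $\delta_v$ are nowhere dense. Choose $g$ in this open set and outside all the kernels, and put $b_v=2\delta_v(g)$.

Take $r$ with Frobenius $\tau g$ in $K(\bar T,\mu_{p^j},\gamma(v)^{1/p^j}:v\in\Sigma_s)$. It is inert, and $a_r$ is a unit. Let $\psi(\mathfrak a)$ be the $p^j$-th power residue symbol of $\gamma(\mathfrak a)$ at $r$. It kills the ideals of $F$, and the ideals $(x)$ with $x$ congruent modulo $r$ to an element of $\mathcal O_F$. So it factors through $\operatorname{Gal}(K[r]/K)$. Finally, $\psi(\mathrm{Fr}_v)=\delta_v((\tau g)^2)=b_v$. ∎

Put $\Lambda=O[[X]]$ and $R_m=\Lambda/(\varpi,X)^m$. For each $m$, fix $r=r_m$ and $\psi$ as in the lemma with $j=m$, and put
$$\chi_m=(1+X)^\psi:G_K\to R_m^\times.$$

Let $G_K$ act on finite $R_m$-modules $M$ through $\chi_m$. At $v\in\Sigma$ this action is independent of $m$. It is trivial if $v\notin\Sigma_s$. If $v\in\Sigma_s$, it is unramified and $\mathrm{Fr}_v$ acts as $(1+X)^{b_v}$.

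Let $M^*$ be the Pontryagin dual of $M$, with the contragredient action of $1+X$. Then $T\otimes M^*$ is the Cartier dual of $T\otimes M$. Lengths are now over $O$ unless stated otherwise.

On $\bar T$, the element $\mathrm{Fr}_r$ has determinant $-1$ and nonzero trace, so $\mathrm{Fr}_r^2$ has no eigenvalue $1$. Local duality and the Euler characteristic formula give $H^i(K_r,T\otimes M)=0$ for all $i$. The prime $r$ therefore contributes nothing below.

### Local conditions

If $G_L$ acts trivially on $M$, Kummer theory gives a functorial exact sequence
$$0\to A(L)\otimes M\to H^1(L,T\otimes M)\to\operatorname{Tor}_1^O(H^1(L,A),M)\to0.\tag{4.1}$$
For a local field $L$, the groups $A(L)\otimes M$ and $A(L)\otimes M^*$ are exact annihilators, by Tate duality.

Put $d_v=[K_v:\mathbb Q_p]$ if $v\mid p$, and $d_v=0$ otherwise. We have $\operatorname{len}A(K_v)/\varpi-\operatorname{len}A(K_v)[\varpi]=d_v$. So, for $M$ with trivial action,
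$$\operatorname{len}(A(K_v)\otimes M)=\operatorname{len}H^0(K_v,T\otimes M)+d_v\operatorname{len}M.\tag{4.2}$$

Define $\mathcal F_v^\sharp(M)\subset H^1(K_v,T\otimes M)$ to be

* the unramified classes, if $v\notin\Sigma$;
* $A(K_v)\otimes M$, if $v\in\Sigma\setminus\Sigma_s$;
* the classes whose restriction to $K_v^{ur}$ lies in $A(K_v^{ur})\otimes M$, if $v\in\Sigma_s$.

Let $\mathcal F_v^\flat(M)$ be the annihilator of $\mathcal F_v^\sharp(M^*)$. It equals $\mathcal F^\sharp_v(M)$ for $v\notin\Sigma_s$.

For $v\in\Sigma_s$, write $\Phi_v$ for the geometric component group, and put
$$\Psi_v=(\Phi_v\otimes_O\Lambda)\big/\big(\mathrm{Fr}_v\otimes(1+X)^{b_v}-1\big),\qquad\Psi=\bigoplus_{v\in\Sigma_s}\Psi_v.$$
The module $\Psi_v$ is killed by a power of $\varpi$ and by $(1+X)^{eb_v}-1$ for some $e\ge1$. Since $b_v\ne0$, **the module $\Psi$ is finite**. Each split prime of $F$ has two primes above it, so
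$$\operatorname{len}\Psi/X\Psi=2t.\tag{4.3}$$

**Lemma 4.2.** *(a) If $M'\subset M$, then $\mathcal F_v^\sharp(M')$ is the preimage of $\mathcal F_v^\sharp(M)$. Dually, $\mathcal F_v^\flat$ preserves surjections.*

*(b) For $v\in\Sigma_s$,*
$$\operatorname{len}\mathcal F_v^\sharp(M)=\operatorname{len}H^0(K_v,T\otimes M)+d_v\operatorname{len}M+\operatorname{len}(\Psi_v\otimes_\Lambda M).$$

*(c) For $v\in\Sigma_s$ and every sufficiently large finite unramified $L/K_v$, we have $\mathcal F_v^\flat(M)=\operatorname{cor}_{L/K_v}(A(L)\otimes M)$. This is contained in $\mathcal F_v^\sharp(M)$, with quotient of length $\operatorname{len}(\Psi_v\otimes_\Lambda M)+\operatorname{len}(\Psi_v\otimes_\Lambda M^*)$.*

*Proof.* (a) For $v\in\Sigma$, use (4.1) and the left exactness of $\operatorname{Tor}^O_1$. For the other $v\ne r$, inertia acts trivially and the claim is immediate.

(b) Put $\Gamma=\operatorname{Gal}(K_v^{ur}/K_v)$ and $B=A(K_v^{ur})$. Let $B^0$ be the kernel of $B\twoheadrightarrow\Phi_v$. Inflation–restriction gives
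$$0\to H^1_{ur}(K_v,T\otimes M)\to\mathcal F_v^\sharp(M)\to(B\otimes M)^\Gamma\to0,$$
and the first term has the same length as $H^0(K_v,T\otimes M)$.

Write $h=\operatorname{len}H^0(\Gamma,-)-\operatorname{len}H^1(\Gamma,-)$. It is additive on torsion modules and vanishes on finite ones. By Lang's theorem and Hensel's lemma, the points of the identity component are cohomologically trivial in every finite unramified extension. Taking cohomology of the complex $\varpi:B^0\to B^0$, whose kernel is finite, gives
$$H^1(\Gamma,B^0/\varpi)=0,\qquad h(B^0/\varpi)=d_v.$$

Dévissage now gives $H^1(\Gamma,B^0\otimes M)=0$ and $h(B^0\otimes M)=d_v\operatorname{len}M$, since all Tor terms are finite. As $\Phi_v$ is finite, also $h(B\otimes M)=d_v\operatorname{len}M$. By right exactness,
$$H^1(\Gamma,B\otimes M)=H^1(\Gamma,\Phi_v\otimes M)=\Psi_v\otimes_\Lambda M.$$
This proves (b).

(c) The group $\mathcal F_v^\sharp(M^*)$ is finite, so it equals $\operatorname{res}^{-1}(A(L)\otimes M^*)$ for large $L$. Restriction and corestriction are adjoint, which gives the formula for $\mathcal F_v^\flat(M)$. The inclusion holds because $\operatorname{res}\circ\operatorname{cor}$ is the norm. The length follows from (b) and the local Euler characteristic formula. ∎

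**Lemma 4.3.** *For $n\in\mathcal N_m$, the class $\kappa_n(\chi_m)$ is transverse at the primes dividing $n$, and lies in $\mathcal F_v^\flat(R_m)$ at all other $v$. These classes satisfy (3.1).*

By (2.2) and Lemma 4.2(c), the $\kappa_{n,m}$ then satisfy (3.1) and lie in $\operatorname{Sel}_n$ for the usual Kummer structure.

*Proof.* *Primes $v\notin\Sigma_s$ not dividing $nr$.* The class becomes a Kummer class over $K[nr]$. This extension is unramified at $v$, and has local degree at most $2$ if $v\in\Sigma$. The claim follows.

*Primes $v\in\Sigma_s$.* We first show that every conjugate of every $y_c$ has trivial image in $\Phi_v$. By Lemma 4.1 there is $r'\nmid c$, with $a_{r'}$ a unit, such that the decomposition group above $v$ in $K[cr']/K[c]$ has order divisible by any prescribed power of $p$. This group acts on its finite $p$-group of components through a quotient of bounded order. So its norm kills those components when the power is large. Now use $a_{r'}y_c=\operatorname{Tr}y_{cr'}$.

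Let $L'/L$ be a completion of $K[nr]/K[r]$ above $v$. It is unramified. The points $P$ and $P_\sigma$ of (2.1) lie in the identity component $A^0(L')$. By cohomological triviality, $P_\sigma=(\sigma-1)Q$ on $G_L$ for some $Q\in A^0(L')$. Thus $c_n$ is locally the Kummer class of $P-\varpi^mQ\in A^0(L)$. This point is a norm from every finite unramified extension of $L$. The double coset formula and Lemma 4.2(c) give the claim.

*Primes $\ell\mid n$.* Inertia acts trivially on reductions. So $D_\ell$ acts on them as $\mathbf N\ell(\mathbf N\ell+1)/2\equiv0 \pmod{\varpi^m}$. Hence $c_n$ vanishes over every completion of $K[nr]$ above $\ell$, which means that it is transverse.

*The relation (3.1).* Let $\ell\nmid n$, and fix a prime of $\bar K$ above $\ell$. Put $a=a_\ell/\varpi^m$ and $b=(\mathbf N\ell+1)/\varpi^m$. Let $\tilde P$ be the reduction of $D_ny_{nr}$. Using $\mathrm{Fr}_\ell^2-a_\ell\mathrm{Fr}_\ell+\mathbf N\ell=0$, we get
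$$c_n(\mathrm{Fr}_\ell^2)=(\mathrm{Fr}_\ell^2-1)(\tilde P/\varpi^m)=(a\,\mathrm{Fr}_\ell-b)\tilde P.$$
On inertia, the first term of (2.1) reduces to zero. So (E1) and (E2) give
$$c_{n\ell}(\sigma_\ell)=(a-b\,\mathrm{Fr}_\ell)\tilde P=\mathrm{Fr}_\ell\,c_n(\mathrm{Fr}_\ell^2),$$
because $\mathrm{Fr}_\ell^2\tilde P=\tilde P$. The same computation applies to every $G_K$-conjugate of the system. Since $\ell$ splits completely in $K[r]/K$, summing over conjugates gives (3.1). ∎

**Lemma 4.4.** *Let $S$ be as in §3, and let $\Lambda\to S$ be a local $O$-algebra map. For $m\ge J$ there are coherent self-dual structures $\mathcal F(S_j)$ on $T\otimes S_j(\chi_m)$, for $j\le J$, with $\mathcal F^\flat\subset\mathcal F\subset\mathcal F^\sharp$.*

*Proof.* Outside $\Sigma_s$ take $\mathcal F=\mathcal F^\sharp$. From each conjugate pair in $\Sigma_s$ choose one prime $v$. Put $U=\varprojlim_j\mathcal F_v^\sharp(S_j)\subset H^1(K_v,T\otimes S)$, and let $\mathcal F_v(S_j)$ be the image of $U$.

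By Lemma 4.2(a), $H^1(K_v,T\otimes S)/U$ is torsion-free. This implies that the $\mathcal F_v(S_j)$ are coherent [MR, Lemma 3.7.1]. They contain $\mathcal F_v^\flat(S_j)$, because $\mathcal F_v^\flat\subset\mathcal F_v^\sharp$ and $\mathcal F_v^\flat$ preserves surjections.

Define $\mathcal F_{\bar v}$ as the annihilator of $\tau\mathcal F_v$. Duality exchanges the two conditions in the definition of coherence, and it exchanges $\sharp$ with $\flat$. ∎

## 5. A determinant

A *test of level $m$* consists of $n\in\mathcal N_m$, a prime $\ell\in\mathcal L_m$ not dividing $n$, and a basis $e_1,e_2$ of $V_\ell^f$. Its *value* $\theta_m\in R_m$ is the $e_1$-coordinate of $\operatorname{loc}_\ell\kappa_n(\chi_m)$.

Let $\operatorname{Sel}^\sharp_{\rm mix}(M)\subset H^1(K,T\otimes M)$ be defined by the transverse condition at $n$, the condition $Me_2+Me_1^*$ at $\ell$, and $\mathcal F^\sharp$ elsewhere.

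**Proposition 5.1.** *For each test there is a square matrix $B_m$ over $R_m$ with $\det B_m\in\operatorname{Fitt}_\Lambda(\Psi)R_m$ such that*
$$\operatorname{Sel}^\sharp_{\rm mix}(M)\cong\operatorname{Hom}_{R_m}(\operatorname{coker}B_m,M),$$
*functorially in the finite $R_m$-module $M$.*

*Proof.* Write $R=R_m$. Let $Q\subset\mathcal L_m$ be a finite set containing the primes of $n\ell$. Let $Z(M)$ be the Selmer group with the conditions $\mathcal F^\sharp$ outside $Q$ and no condition at $Q$. Let $Z_0(M)$ be its subgroup of classes trivial at $Q$.

Both functors are left exact, by Lemma 4.2(a) and the vanishing of $H^0(K,T\otimes M)$. By Lemma 3.2 we can choose $Q$ with $Z_0(\mathbb F)=0$. Then $Z_0(M)=0$ for every $M$.

The Selmer group dual to $Z(M)$ lies in $Z_0(M^*)=0$. The Greenberg–Wiles formula [DDT, §2.3] therefore says that $\operatorname{len}Z(M)$ is the sum, over all places, of the length of the local condition minus $\operatorname{len}H^0(K_v,T\otimes M)$.

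Use (4.2) and Lemma 4.2(b). The terms $d_v\operatorname{len}M$ cancel the archimedean terms. With $s=2|Q|$, we get
$$\operatorname{len}Z(M)=s\operatorname{len}M+\operatorname{len}(\Psi\otimes_\Lambda M).\tag{5.1}$$

Being left exact and $R$-linear, $Z$ is isomorphic to $\operatorname{Hom}_R(Y,-)$ for a finite module $Y$. Explicitly, $Y$ is the Matlis dual of the value of $Z$ on the injective hull of $\mathbb F$.

Choose a presentation $\Lambda^b\xrightarrow{C}\Lambda^a\to\Psi\to0$, and put $Y'=\operatorname{coker}(C^{\mathsf T}:R^a\to R^b)$. Then $\operatorname{Hom}(Y',M)=\ker(C:M^b\to M^a)$. This has length $(b-a)\operatorname{len}M+\operatorname{len}(\Psi\otimes_\Lambda M)$. By (5.1), the modules
$$Y\oplus R^b\qquad\text{and}\qquad Y'\oplus R^{a+s}$$
have the same number of homomorphisms to every finite $M$.

They are therefore isomorphic, by Lovász's counting argument [Lo]. Indeed, sort homomorphisms by their image and induct on $|M|$. This shows that the two modules have the same number of surjections onto every $M$, so each surjects onto the other.

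The group $\operatorname{Sel}^\sharp_{\rm mix}(M)$ is the kernel of a natural map $Z(M)\to M^s$. By Yoneda's lemma it is represented by the quotient of $Y$ by $s$ elements. This is a quotient of $Y\oplus R^b\cong Y'\oplus R^{a+s}$ by $b+s$ elements.

We obtain a presentation matrix $B_m$ with $a+b+s$ generators and $a+b+s$ relations. Among its columns are the $a$ columns of $C^{\mathsf T}$, extended by zeros. Laplace expansion along them puts $\det B_m$ in the ideal of $a\times a$ minors of $C$. That ideal is $\operatorname{Fitt}_\Lambda(\Psi)R$. ∎

**Proposition 5.2.** *Suppose given a test of level $m$ for every large $m$, with $\nu(n)$ bounded. Lift $\theta_m$ to $\Lambda$, and lift $\det B_m$ to $f_m\in\operatorname{Fitt}_\Lambda(\Psi)$. By compactness, pass to a subsequence with $\theta_m\to\theta$ and $f_m\to f$. Then*
$$f\in\operatorname{Fitt}_\Lambda(\Psi)\qquad\text{and}\qquad\theta^2\in f\Lambda.$$

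*Proof.* Ideals of $\Lambda$ are closed, which gives the first claim. For the second we may assume $\theta\ne0$.

Let $S$ be as in §3, and let $x\in\pi S$ satisfy $\theta(x)\ne0$. Specialize by $X\mapsto x$, and measure lengths and valuations over $S$. Put
$$w=\operatorname{ord}\theta(x),\qquad\varepsilon=2\operatorname{len}_O(\Psi)\cdot\min(\operatorname{ord}\varpi,\operatorname{ord}x).$$
We claim that
$$\operatorname{ord}f(x)\le2w+\varepsilon.\tag{5.2}$$

Take $\mathcal F$ from Lemma 4.4. The residual Selmer group for $\mathcal F^\sharp$ does not depend on $m$, and $\rho(n)$ exceeds its dimension by at most $2\nu(n)$. So $\rho(n)\le\rho_0$ for all the tests, with $\rho_0$ fixed.

Fix $k>2w+\varepsilon$ and $J=(\rho_0+1)k$. Take $m\ge J$ so large that $\theta_m(x)\equiv\theta(x)$ and $f_m(x)\equiv f(x)$ modulo $\pi^k$.

By Lemma 4.3, Proposition 3.5 applies to the specialized classes, and $d(n)\le w$. It gives $\operatorname{len}\operatorname{Sel}_n(S_k)\le k+2d(n)$. It also gives a class $x_n$ whose $e_1$-coordinate has valuation $w-d(n)$. Lemma 3.1(c) yields
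$$\operatorname{len}\operatorname{Sel}_{\rm mix}(S_k)\le2w.$$

Filtering $\Psi$ by copies of $\mathbb F$ shows that $\Psi\otimes_\Lambda S_k$ and $\Psi\otimes_\Lambda S_k^*$ each have length at most $\varepsilon/2$. So Lemma 4.2(c) gives $\operatorname{len}\operatorname{Sel}^\sharp_{\rm mix}(S_k)\le2w+\varepsilon$. By Proposition 5.1 and Smith normal form, this length is at least $\min(k,\operatorname{ord}f(x))$. This proves (5.2), and in particular $f\neq0$.

Inequality (5.2) is homogeneous in the valuation, so we may normalize $\operatorname{ord}\varpi=1$. It shows that $\theta^2/f$ is bounded near every zero of $f$ in the open unit disc. Hence the distinguished polynomial of $f$ divides $\theta^2$.

Finally let $\operatorname{ord}x\to0$. Then $\varepsilon\to0$, and (5.2) shows that the power of $\varpi$ dividing $f$ also divides $\theta^2$. Weierstrass preparation finishes the proof. ∎

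## 6. Proof of Theorems A and C

We may assume $m_\infty<\infty$. Put $j=m_\infty+1$. For $n\in\mathcal N_j$, the class $\kappa_{n,j}$ maps to zero in $H^1(K,T/\varpi^{j-1})$. So it comes from a unique $z_n\in H^1(K,\bar T)$ under $\varpi^{j-1}:\bar T\to T/\varpi^j$.

The $z_n$ are not all zero, and they satisfy the hypotheses of Lemma 3.4 for the Kummer structure. For every $m\ge j$ we thus find $n\in\mathcal N_m$ with $z_n\ne0$ and with $\nu(n)$ independent of $m$.

By Lemma 3.2, we can complete $n$ to a test in which $\operatorname{loc}_\ell z_n$ has nonzero $e_1$-coordinate. By (2.2), $\theta_m(0)\not\equiv0\pmod{\varpi^j}$. So the limit in Proposition 5.2 satisfies $\operatorname{ord}_\varpi\theta(0)\le m_\infty$.

That proposition also gives $\theta^2\in\operatorname{Fitt}_\Lambda(\Psi)$. Setting $X=0$ and using (4.3), we obtain
$$\theta(0)^2\in\operatorname{Fitt}_O(\Psi/X\Psi)=\varpi^{2t}O.$$
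Hence $m_\infty\ge t$. Theorem A is the case $A=E$, where every bad prime splits in $K$.

For the bound on Ш, apply Proposition 3.5 to the $\kappa_{n,m}$ and the Kummer structure. Take $S=O$, $n=1$, $k>\max(m_0,t)$, and $m=J$ large. Then $d(1)=m_0$, and $d(n')\ge t$ by what we have just proved. So the $\mathfrak p^k$-Selmer group has length at most $k+2(m_0-t)$. Its subgroup $A(K)/\varpi^k$ has length at least $k$, and the quotient is $\text{Ш}(A/K)[\mathfrak p^k]$. Let $k\to\infty$. ∎

## 7. Equality by level lowering

Return to the setting of §1. Write $N=N_0N_1$, where every prime $q\mid N_1$ satisfies $q\,\|\,N$ and $p\mid\operatorname{ord}_q\Delta$.

Let $g$ be a newform of weight two on $\Gamma_0(N_0)$. Let $\mathfrak p\mid p$ be a prime of its coefficient field, with residue field $\mathbb F'$. Suppose that, modulo $\mathfrak p$,
$$a_q(g)\equiv a_q(E)\quad(q\nmid N_1),\qquad a_q(g)\equiv(1+q)a_q(E)\quad(q\mid N_1).\tag{7.1}$$

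Let $\varphi_g:J_0(N_0)\to A_g$ be a Hecke-equivariant map onto an abelian variety attached to $g$ on which the full ring of integers acts. Write $y^g_n$, $\kappa^g$ and $m_\infty(g)$ for the resulting Heegner system, classes and index. Identify $A_g[\mathfrak p]$ with $E[p]\otimes\mathbb F'$.

**Theorem 7.1.** *Assume* (H), *that $p^2\nmid N$, and that $\varphi$ is optimal. If $m_\infty(g)=0$, then $m_\infty=t$ for $E$.*

*Proof.* The objects $\mathcal L_m$, $\chi_m$ and $\Psi$ below are those attached to $E$, and $a_q=a_q(E)$.

*Step 1: a congruence.* For $d\mid N_1$, let $\delta_d:X_0(N)\to X_0(N_0)$ be the degeneracy map $z\mapsto dz$. Put
$$\xi=\varphi_g\circ\sum_{d\mid N_1}\mu(d)a_d\,\delta_{d*}:J_0(N)\to A_g.$$
For one prime $q\mid N_1$, the degeneracy maps satisfy $\delta_{1*}U_q=T_q\delta_{1*}-\delta_{q*}$ and $\delta_{q*}U_q=q\delta_{1*}$. Together with (7.1) and $a_q^2=1$, these show that $\xi$ modulo $\mathfrak p$ factors through $T_pJ_0(N)/\mathfrak m$. Here $\mathfrak m$ is the maximal ideal of the full Hecke algebra attached to $E$ and $p$.

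The multiplicity one theorem [Wi, Thm. 2.1] says that this quotient is two-dimensional if $\bar\rho$ is irreducible and $p\nmid N$. It says the same if $p\,\|\,N$ and $\mathfrak m$ is ordinary with distinct local characters at $p$. The latter condition holds for multiplicative reduction at an odd prime.

Since $\varphi$ is optimal, it identifies the quotient with $E[p]$. By Schur's lemma, $\xi\equiv u\varphi$ on Tate modules for some $u\in\mathbb F'$.

For $q\mid N_1$, the two degeneracy images of a Heegner point differ by the Frobenius of a prime $v\mid q$ of $K$. So $\xi$ sends the Heegner divisor of conductor $c$ to $\prod_{q\mid N_1}(1-a_q\mathrm{Fr}_v)\,y_c^g$. Let $\bar\chi_m$ be the image of $\chi_m$ in $\mathbb F'[X]/X^m$. Taking derived classes gives
$$u\,\kappa_n(\bar\chi_m)=\prod_{q\mid N_1}\big(1-a_q(1+X)^{-b_v}\big)\cdot\kappa_n^g(\bar\chi_m).\tag{7.2}$$

Let $w$ be the $X$-adic order of this product in $\mathbb F_p[[X]]$. It is finite, and only primes with $a_q=1$ contribute. For such $q$, the group $\Phi_v$ is cyclic of order divisible by $p$, with trivial Frobenius action. Hence $\Psi_v/p=\mathbb F_p[[X]]/((1+X)^{b_v}-1)$, and likewise for $\bar v$. Therefore
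$$\operatorname{Fitt}_\Lambda(\Psi)\subset(p,X^{2w}).\tag{7.3}$$

*Step 2: choice of tests.* Let $\operatorname{Sel}_n$ and $\rho(n)$ refer to the Kummer structure on $E[p]$. The root number of $E/K$ is $-1$. The $p$-parity theorem [DD, Thm. 1.4], applied to $E$ and its twist by $K$, shows that the $p^\infty$-Selmer corank of $E/K$ is odd. Since $E(K)[p]=0$, the Cassels–Tate pairing shows that $\rho(1)$ is odd.

For this structure, the space $\mathcal A$ of Lemma 3.1 is $\tau$-stable. Each of its eigenspaces is an isotropic line in a hyperbolic plane, so it is unramified or transverse. Thus $\rho(n\ell)-\rho(n)\in\{0,\pm2\}$, and every $\rho(n)$ is odd.

The classes $z_n=\kappa^g_{n,1}$ are not all zero. Apply Lemma 3.4 with the Kummer structure of $A_g$. Then apply Lemma 3.3 repeatedly with the Kummer structure of $E$, extended to $\mathbb F'$, taking $z=z_n$ at each step. For every $m$ this gives $n\in\mathcal N_m$ with
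$$z_n\ne0,\qquad\rho(n)=1,$$
and with $\nu(n)$ bounded independently of $m$.

By Lemma 3.2, choose $\ell\in\mathcal L_m$ at which both $z_n$ and a generator of $\operatorname{Sel}_n$ localize nontrivially. Choose the basis of $V_\ell^f$ so that both have nonzero $e_1$-coordinate. This is possible because each condition excludes only a proper subspace of linear forms on $V_\ell^f/p$. Let $\theta$ and $f$ be the limits given by Proposition 5.2.

*Step 3: conclusion.* By (2.2), the $e_1$-coordinate of $\operatorname{loc}_\ell\kappa_n^g(\bar\chi_m)$ is a unit. For $m>w$, (7.2) then shows that $u\ne0$ and that $\theta_m$ modulo $p$ has order exactly $w$. The same holds for $\theta$.

By (7.3), $f$ modulo $p$ has order at least $2w$. Since $f\mid\theta^2$, the quotient $\theta^2/f$ is a unit of $\Lambda$.

Lemma 3.1(c), with $k=1$ and $a=0$, gives $\operatorname{Sel}_{\rm mix}=0$ for the Kummer structure on $E[p]$. The same then holds for $E[p^m]$. Comparing (4.2) with Lemma 4.2(b), and using (4.3), we get
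$$\operatorname{len}\operatorname{Sel}^\sharp_{\rm mix}(\mathbb Z/p^m)\le2t.$$
By Proposition 5.1, $\operatorname{ord}_pf(0)\le2t$. Hence $\operatorname{ord}_p\theta(0)\le t$.

By (2.2), some $\kappa_{n,t+1}$ is nonzero, so $m_\infty\le t$. Theorem A gives equality. ∎

We use the following case of W. Zhang's theorem.

**Theorem** ([Zh, Thms. 9.1 and 9.3], with $N^-=1$). *Let $g$ be a weight two newform on $\Gamma_0(N_0)$, where all primes of $N_0$ split in $K$. Let $\mathfrak p$ be an ordinary prime for $g$ above $p\ge5$, with $p\nmid DN_0$. Suppose the residual representation $\bar\rho_g$ surjects onto $\mathrm{GL}_2$ of the field generated by the residual Hecke eigenvalues. Suppose also that*

* *$\bar\rho_g$ is ramified at every $q\,\|\,N_0$;*
* *$N_0$ is squarefree, or at least two primes divide it exactly;*
* *$H^1(\mathbb Q_q,\bar\rho_g)=0$ whenever $q^2\mid N_0$.*

*Then $m_\infty(g)=0$ for a suitable ($\mathfrak p$-optimal) choice of $\varphi_g$.*

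*Proof of Theorem B.* Since $p\ge5$, the module $E[p]$ has no inertia invariants at additive primes. Together with the theory of the Tate curve, this shows that $\bar\rho$ has Serre conductor $N_0$ and is finite at $p$. Level lowering [Ri, Di] gives a weight two newform $g$ on $\Gamma_0(N_0)$ with residual representation $\bar\rho$.

We check (7.1).

* For $q\nmid pN_0$, it follows by taking traces of Frobenius.
* For $q^2\mid N_0$, both coefficients vanish.
* For $q\,\|\,N_0$ and for $q=p$, both coefficients are congruent to the Frobenius eigenvalue on the unramified quotient of $\bar\rho$. Here $g$ is ordinary because $\bar\rho$ is reducible at $p$.

In particular, all residual Hecke eigenvalues of $g$ lie in $\mathbb F_p$.

By the definition of $N_1$, the representation $\bar\rho$ is ramified at every $q\,\|\,N_0$. For $q^2\mid N_0$ we have $H^0(\mathbb Q_q,\bar\rho)=0$. Local duality and the Euler characteristic formula then give $H^1(\mathbb Q_q,\bar\rho)=0$.

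Zhang's theorem gives $m_\infty(g)=0$, and Theorem 7.1 gives $m_\infty=t$. ∎
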